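\documentclass{amsart}

\usepackage{amssymb,amsmath,hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Dir}{Dir}
\DeclareMathOperator{\dist}{dist}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Ll}{\mathcal{L}}

\begin{document}

\title[The elastic isoperimetric inequality]{The elastic isoperimetric inequality in any codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

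\begin{abstract}
We prove that the round circle uniquely minimizes the $p$-bending energy among all closed curves in $\R^n$ with given least spanning disc area, for every $p\in(1,\infty)$ and $n\geq2$.
This was previously known for embedded planar curves.
The result follows from a sharp logarithmic inequality on nonpositively curved discs, which we obtain from an explicit calibration along the cut locus.
We also find the sharp constant for pinned loops, where the extremals are petals of sinusoidal spirals.
As applications, we derive a Li--Yau type inequality involving area and solve the length-penalized Euler--Plateau problem for discs.
\end{abstract}

\maketitle

\section{Introduction}

The bending energy of a curve is the oldest variational model for an elastic wire, and it is also a source of sharp geometric inequalities.
For $p\in(1,\infty)$ and an immersed $W^{2,p}$-curve $\gamma$ in $\R^n$ with curvature vector $\kappa$, the \emph{$p$-bending energy} and the length are
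\[
\B_p[\gamma]:=\int_\gamma|\kappa|^p\,ds,\qquad \Ll[\gamma]:=\int_\gamma ds .
\]
If $\gamma$ is closed, then Fenchel's theorem and H\"older's inequality give
\begin{equation}\label{eq:fenchel}
\Ll[\gamma]^{p-1}\B_p[\gamma]\geq(2\pi)^p .
\end{equation}

The interplay between bending energy and length has been studied in every dimension.
Langer and Singer \cite{LS} showed for $p=2$ that the circle is the only stable closed critical point in space.
Gruen and Miura \cite{GM} determined the regularity and structure of the critical points, the $p$-elasticae, for all $p$ and $n$, and Gruen \cite{Gruen} constructed closed non-planar ones.
The theory in \cite{GM} also yields a Li--Yau type improvement of \eqref{eq:fenchel} for curves with a multiple point, which extends \cite{MR,Miura,MY}.

The interplay between bending energy and \emph{area} is more delicate, since a bound on the area does not bound the length.
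Bucur and Henrot \cite{BH} and, independently, Ferone, Kawohl and Nitsch \cite{FKN1} proved that the circle minimizes $\B_2$ among embedded planar curves enclosing a given area.
This \emph{elastic isoperimetric inequality} was extended to all $p$ in \cite{FKN2}; the convex case goes back to Gage \cite{Gage} and Green--Osher \cite{GO}.
The proofs in \cite{BH,FKN1,FKN2} rest on planar surgery and on the Euler--Lagrange equation.

In space the enclosed region is replaced by a soap film.
Let $\bD$ be the closed unit disc.
For a closed Lipschitz curve $\gamma:\partial\bD\to\R^n$ we define the \emph{spanning area}
\[
\A[\gamma]:=\inf\{\Area(f)\,:\, f:\bD\to\R^n\text{ Lipschitz},\ f|_{\partial\bD}=\gamma\},
\]
where area is counted with multiplicity.
For a Jordan curve this is the area of the Douglas--Rad\'o solution of Plateau's problem, and for a planar Jordan curve it is the enclosed area.
The competition between $\B_2$ and $\A$ describes an elastic wire spanned by a soap film and is known as the \emph{Euler--Plateau problem}; see \cite{BY} for existence results and \cite{GiMa,CF} for experiments and the local stability of the flat disc.

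The aim of this paper is to find the sharp relation between $\B_p$ and $\A$.
To the best of our knowledge, it was not known for any $p\in(1,\infty)$ when $n\geq3$, nor for immersed curves when $n=2$.

\subsection{Main results}

We consider the scale invariant quantity
\[
\hat\B_p[\gamma]:=(4\pi\A[\gamma])^{\frac{p-1}{2}}\B_p[\gamma].
\]

\begin{theorem}\label{thm:main}
Let $p\in(1,\infty)$, $n\geq2$, and let $\gamma$ be an immersed closed $W^{2,p}$-curve in $\R^n$.
Then
\begin{equation}\label{eq:main}
\hat\B_p[\gamma]\geq(2\pi)^p ,
\end{equation}
with equality if and only if $\gamma$ is a once covered round circle.
\end{theorem}

The curve may be knotted or have self-intersections.
By the classical isoperimetric inequality $4\pi\A[\gamma]\leq\Ll[\gamma]^2$ (see \cite{DHS}), estimate \eqref{eq:main} strengthens \eqref{eq:fenchel}.
The restriction to discs in the definition of $\A$ cannot be dropped: the boundary of a thin M\"obius band around a circle has bounded energy, while the area of the band tends to zero.

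We deduce Theorem~\ref{thm:main} from an intrinsic inequality which treats all exponents at once.
By a \emph{nonpositively curved disc} we mean a smooth compact Riemannian surface $D$, diffeomorphic to $\bD$, with Gauss curvature $K\leq0$.
We write $|D|$ for its area and $k$ for the geodesic curvature of $\partial D$, so that $k=1$ for $\bD$.
For $c\geq0$ we set
\[
F_c(k):=k\max\{c+\log k,0\}\quad\text{if }k>0,\qquad F_c(k):=0\quad\text{if }k\leq0 .
\]

\begin{theorem}\label{thm:intrinsic}
Let $c\geq0$.
Every nonpositively curved disc $D$ satisfies
\begin{equation}\label{eq:intrinsic}
\int_{\partial D}F_c(k)\,ds+|D|\geq(2c+1)\pi .
\end{equation}
Moreover, every curve $\gamma$ as in Theorem~\ref{thm:main} satisfies
\begin{equation}\label{eq:log}
\int_\gamma F_c(|\kappa|)\,ds+\A[\gamma]\geq(2c+1)\pi .
\end{equation}
\end{theorem}

The flat unit disc gives equality for every $c$, and concave parts of $\partial D$ do not contribute to \eqref{eq:intrinsic}.
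The choice $c=\frac1{p-1}$ leads to Theorem~\ref{thm:main}.
For convex planar curves, the limit $c\to\infty$ is the curvature entropy inequality in \cite{GO}.
For $c=0$ we find that $|\kappa|\leq1$ implies $\A[\gamma]\geq\pi$; such $L^\infty$-statements go back to Pestov and Ionin \cite{PI}, see also \cite{AB}.
Inequalities \eqref{eq:main} and \eqref{eq:log} remain true in every Cartan--Hadamard manifold (Remark~\ref{rem:CH}).

The main difficulty is that $\A$ is nonlocal, so the Euler--Lagrange equation is not an ODE and the dimension reduction of \cite{GM} is not available.
Our proof uses neither minimizers nor critical points.
We cut $D$ along shortest segments to the boundary, and bound the contribution of each piece by an explicit function of the length of the two segments and the angle between them.
The cut locus is a standard tool under pointwise curvature bounds, as in \cite{AB}; the new ingredient is the calibration \eqref{eq:Phi}, which makes it work for integral bounds.
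In particular, we obtain a short new proof of the inequalities in \cite{BH,FKN1}.

\subsection{Pinned loops}

A \emph{loop} is an immersed curve $\gamma\in W^{2,p}(0,L;\R^n)$ with $\gamma(0)=\gamma(L)$.
No condition is imposed on the tangents at the endpoints.
At fixed length, the optimal loop is half of a figure-eight $p$-elastica \cite{Miura,MY,GM}.
At fixed spanning area, the optimal loop turns out to be elementary.
Throughout we write
\[
q:=\frac{p+1}{p-1}.
\]

\begin{definition}[$p$-petal]
A loop in $\R^n$ is a \emph{$p$-petal} if, up to similarity and reparameterization, it is the planar curve given in polar coordinates by
\[
r^q=\sin(q\varphi),\qquad 0\leq\varphi\leq\pi/q .
\]
\end{definition}

This is one petal of a sinusoidal spiral.
As we compute in Section~\ref{sec:loops}, the value of $\hat\B_p$ on a $p$-petal is
\begin{equation}\label{eq:mu}
\mu_p:=(2\pi)^{\frac{p-1}{2}}(q+1)^p\left(\frac1q\int_0^\pi(\sin\vartheta)^{2/q}\,d\vartheta\right)^{\frac{p+1}{2}} .
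\end{equation}

\begin{theorem}\label{thm:loop}
Let $p\in(1,\infty)$ and $n\geq2$.
Every loop $\gamma$ in $\R^n$ satisfies $\hat\B_p[\gamma]\geq\mu_p$, with equality if and only if $\gamma$ is a $p$-petal.
\end{theorem}

\subsection{Applications}

Theorem~\ref{thm:loop} gives a counterpart of the Li--Yau type inequality of \cite{GM} in which the length is replaced by the area of films spanning the individual loops.

\begin{theorem}\label{thm:LY}
Let $p\in(1,\infty)$ and $m,n\geq2$.
Let $\gamma$ be an immersed closed $W^{2,p}$-curve in $\R^n$ that maps $m$ distinct parameters to one point, and let $\gamma_1,\dots,\gamma_m$ be the loops between these parameters.
Then
\begin{equation}\label{eq:LY}
\Big(4\pi\sum_{i=1}^m\A[\gamma_i]\Big)^{\frac{p-1}{2}}\B_p[\gamma]\geq\mu_p\,m^{\frac{p+1}{2}},
\end{equation}
with equality if and only if the $\gamma_i$ are congruent $p$-petals.
Such a closed curve exists exactly in the following cases:
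\begin{enumerate}
\item $m$ is even;
\item $m$ is odd, $n\geq3$ and $p\geq\frac{m+1}{m-1}$;
\item $m$ is odd, $n=2$ and $\frac{m'}{p+1}\in\Z$ for some odd $m'$ with $1\leq m'\leq m$.
\end{enumerate}
\end{theorem}

Thus equality is attained for every $m$ if and only if $p=2$ in the plane, and if and only if $p\geq2$ in higher dimensions.
The role played in \cite{MY,GM} by the exponent $p^\dagger\approx1.5728$ is taken here by the classical exponent.
For $p=2$ and $m=3$ the extremal curve is Kiepert's trefoil $r^3=\sin3\varphi$.

Theorem~\ref{thm:main} also determines the ground state of the length-penalized Euler--Plateau problem for all values of the parameters.

\begin{corollary}\label{cor:EP}
Let $p\in(1,\infty)$, $n\geq2$ and $\sigma>0$.
Among immersed closed $W^{2,p}$-curves in $\R^n$ the following hold.
\begin{enumerate}
\item For every $\lambda\geq0$, the minimizers of $\B_p+\lambda\Ll+\sigma\A$ are exactly the once covered circles whose radius $r$ solves $(p-1)r^{-p}=\lambda+\sigma r$.
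\item If $\sigma r^{p+1}\leq p-1$, then the minimizers of $\B_p+\sigma\A$ with length $2\pi r$ are exactly the once covered circles.
\end{enumerate}
\end{corollary}

We do not claim that the range in (2) is optimal.
For $p=2$ the circle loses local stability at $\sigma r^3=6$ \cite{GiMa,CF}, and our method does not decide whether it is a global minimizer up to that value.

\subsection{Structure of the paper}
Section~\ref{sec:discs} associates nonpositively curved discs to closed curves.
Theorems~\ref{thm:main} and \ref{thm:intrinsic} are proved in Section~\ref{sec:closed}, and Theorem~\ref{thm:loop} in Section~\ref{sec:loops}.
Section~\ref{sec:appl} contains the proofs of Theorem~\ref{thm:LY} and Corollary~\ref{cor:EP}, together with a consequence for $p$-elastic flows.

\section{Spanning discs of nonpositive curvature}\label{sec:discs}

\subsection{Elementary properties of the spanning area}

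The spanning area does not change under monotone Lipschitz reparameterizations, since these are realized by homotopies of zero area.
Attaching the linear homotopy between two closed Lipschitz curves gives
\begin{equation}\label{eq:continuity}
|\A[\gamma]-\A[\tilde\gamma]|\leq\tfrac12\|\gamma-\tilde\gamma\|_{L^\infty}(\Ll[\gamma]+\Ll[\tilde\gamma]).
\end{equation}
If $\gamma$ is smooth, then the infimum defining $\A[\gamma]$ may be taken over smooth maps.
Indeed, we can make $f$ radially constant near $\partial\bD$ without changing its area, and then mollify in the interior.

\subsection{Construction of convex discs}

We avoid minimal surfaces and their branch points by means of the classical device of adding two small coordinates.
A conformal change near the boundary then makes the disc convex at no cost in area.

\begin{proposition}\label{prop:disc}
Let $\gamma:\R/L\Z\to\R^n$ be smooth and arclength parameterized, and let $\eps>0$.
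Then there are a nonpositively curved disc $D$ and an arclength parameterization of $\partial D$ by $\R/L\Z$ such that
\begin{enumerate}
\item $|D|\leq\A[\gamma]+\eps$;
\item $|\kappa(s)|<k(s)\leq|\kappa(s)|+\eps$ for all $s$;
\item $|\gamma(s)-\gamma(s')|\leq(1+\eps)\dist_D(s,s')$ for all $s,s'$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1:}
Choose a smooth map $f:\bD\to\R^n$ with $f(e^{2\pi is/L})=\gamma(s)$ and $\Area(f)<\A[\gamma]+\eps$.
For small $\delta>0$, the embedding $f_\delta(z):=(f(z),\delta z)\in\R^{n+2}$ also has area less than $\A[\gamma]+\eps$.
By uniformization there is a diffeomorphism $\chi$ of $\bD$, smooth up to the boundary, such that $f_\delta\circ\chi$ is conformal.
Let $U$ be the harmonic extension of $f_\delta\circ\chi|_{\partial\bD}$.
With $\Dir(U):=\frac12\int_\bD|\nabla U|^2$ we have
\[
\Area(U)\leq\Dir(U)\leq\Dir(f_\delta\circ\chi)=\Area(f_\delta)<\A[\gamma]+\eps .
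\]
The last two components of $U$ are $\delta$ times the harmonic extension of a diffeomorphism of $\partial\bD$.
This extension is a diffeomorphism of $\bD$, by the Rad\'o--Kneser--Choquet theorem in the interior and Hopf's lemma on the boundary.
Hence $U$ is an embedding.
Since $U_{22}=-U_{11}$, the Gauss equation for the induced metric $g$ reads
\[
K\det g=\langle U_{11}^\perp,U_{22}^\perp\rangle-|U_{12}^\perp|^2\leq0 .
\]

The boundary of $U(\bD)$ is the curve $s\mapsto(\gamma(s),\delta e^{2\pi is/L})$.
It has constant speed slightly larger than one and converges smoothly to $\gamma$ as $\delta\to0$.
Its geodesic curvature is at most its curvature in $\R^{n+2}$, and the projection onto $\R^n$ is $1$-Lipschitz.
We rescale the metric so that the boundary has unit speed.
For small $\delta$ we obtain a nonpositively curved disc satisfying (1), as well as (3) with $\eps/2$ in place of $\eps$, and $k\leq|\kappa|+\eps/8$.

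\textbf{Step 2:}
Choose a smooth function $\beta$ on $\partial D$ with $\big|k+\beta-|\kappa|-\eps/2\big|\leq\eps/8$; then $\beta>0$.
Let $(s,t)$ be normal coordinates on a collar of $\partial D$, and let $\xi(t)$ be a cutoff function supported in the collar with $\xi=1$ near $t=0$.
Fix a smooth concave function $\zeta$ on $[0,\infty)$ which equals $t$ near $0$ and is constant for $t\geq1$.
For small $\tau>0$ set
\[
\phi_0:=-\tau\zeta(t/\tau)\xi(t)\beta(s).
\]
Then $\Delta\phi_0=-\tau^{-1}\zeta''(t/\tau)\beta+R_\tau$, where $R_\tau$ is uniformly bounded and is $O(\tau)$ outside $\{t\leq\tau\}$.
Thus $R_\tau\to0$ in $L^3(D)$, and the solution of $\Delta\phi_1=-R_\tau$ with $\phi_1|_{\partial D}=0$ tends to zero in $C^1(D)$ as $\tau\to0$.

The function $\phi:=\phi_0+\phi_1$ is smooth and subharmonic, and it vanishes on $\partial D$, so $\phi\leq0$.
As $\tau\to0$ we have $\phi\to0$ and $\partial_\nu\phi\to\beta$ uniformly, where $\nu$ is the outer normal.
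Multiplying the metric by $e^{2\phi}$ preserves the boundary arclength and does not increase the area.
The new Gauss curvature is $e^{-2\phi}(K-\Delta\phi)\leq0$, and the new geodesic curvature is $k+\partial_\nu\phi$.
All assertions follow for small $\tau$.
\end{proof}

\section{Closed curves}\label{sec:closed}

In this section we fix $c\geq0$.

\subsection{The calibration}

For $\rho>0$ and $\alpha\in[0,\pi/2]$ we define
\begin{equation}\label{eq:Phi}
\Phi(\rho,\alpha):=\big(c+\tfrac12\big)\alpha+\psi(\rho)\sin\alpha\cos\alpha,
\qquad
\psi(\rho):=\frac{\rho^2-1}{2}-\log\rho\geq0 .
\end{equation}
With $u:=\cos^2\alpha$ we have $\Phi_\alpha=c+\frac12+(2u-1)\psi$.
We also set
\[
Q(\rho,\alpha):=u\,(\rho-\rho^{-1}),
\]
so that $Q=\Phi_\rho\cot\alpha$ when $\alpha>0$.

\begin{lemma}\label{lem:calibration}
Let $0<\rho\leq\sqrt{2c+1}$ and $\alpha\in[0,\pi/2]$, and suppose that $\Phi_\alpha(\rho,\alpha)\geq0$.
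Let $J\in C^1([0,\rho])$ be convex and nonnegative with $J(0)=1$.
Put $k:=-J'(0)$, $\ell:=J(\rho)$ and $w:=-J'(\rho)$.
Then
\begin{equation}\label{eq:calibration}
\Phi_\alpha(\rho,\alpha)\,w+Q(\rho,\alpha)\,\ell\leq F_c(k)+\int_0^\rho J\,dt .
\end{equation}
\end{lemma}

\begin{proof}
The function $J$ is nonnegative and lies above its tangent line at $\rho$.
Hence
\begin{equation}\label{eq:tangent}
\int_0^\rho J\,dt\geq y\ell+\tfrac12y^2w\qquad\text{for every }y\in[0,\rho].
\end{equation}

\textbf{Case $w>0$:}
Put $R:=\rho+\ell/w$.
Convexity gives $k\geq w$ and $\ell\geq1-k\rho$, so $kR\geq k\rho+\ell\geq1$.
Therefore $F_c(k)\geq w(c-\log R)$.
By \eqref{eq:tangent} with $y=\rho$ we also have $\int_0^\rho J\,dt\geq w(\rho R-\rho^2/2)$.
After division by $w$, the right-hand side of \eqref{eq:calibration} minus the left-hand side is thus at least
\begin{align*}
&-\log R+\rho R-\frac{\rho^2}{2}-\frac12-(2u-1)\psi(\rho)-u(\rho-\rho^{-1})(R-\rho)\\
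&\qquad=(1-u)\big(R\rho-1-\log(R\rho)\big)+u\Big(\frac R\rho-1-\log\frac R\rho\Big)\geq0 .
\end{align*}

\textbf{Case $w\leq0$:}
If $\rho\leq1$, then $Q\leq0$ and the left-hand side of \eqref{eq:calibration} is nonpositive.
Let $\rho>1$.
By \eqref{eq:tangent} with $y=Q\in[0,\rho]$, it suffices to show that $\Phi_\alpha-Q^2/2\geq0$.
This expression is concave in $u\in[0,1]$.
Its values at $u=0$ and $u=1$ are
\[
c+1-\frac{\rho^2}{2}+\log\rho\qquad\text{and}\qquad c+1-\log\rho-\frac{1}{2\rho^2}.
\]
Both are at least $\frac12$, because $1<\rho^2\leq2c+1\leq e^{2c}$.
\end{proof}

Next we truncate $\Phi$ at the level $M:=(c+\frac12)\frac\pi2=\Phi(\rho,\frac\pi2)$ and set
\[
\Psi(\rho,\alpha):=\begin{cases}\min\{\Phi(\rho,\alpha),M\},&0\leq\alpha\leq\pi/2,\\ M,&\pi/2\leq\alpha\leq\pi.\end{cases}
\]
The function $\Psi$ is continuous, concave in $\alpha$, and vanishes at $\alpha=0$.
In particular it is subadditive in $\alpha$, and
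\begin{equation}\label{eq:Psi}
\Psi(\rho,\alpha)\leq\Phi_\alpha(\rho,0)\,\alpha\ \text{ on }[0,\pi],\qquad
\Psi(\rho,\alpha)\geq\big(c+\tfrac12\big)\alpha\ \text{ on }[0,\tfrac\pi2].
\end{equation}

\subsection{Caps}

Let $D$ be a nonpositively curved disc whose boundary is parameterized by arclength $s\in\R/L\Z$.
No convexity is assumed.
A \emph{foot} of a point of $D$ is a nearest point on $\partial D$.
Let $t\mapsto E(s,t)$ be the inward unit speed normal geodesic, and define the cut time and the cut point by
\[
\rho(s):=\sup\{t:\dist(E(s,t),\partial D)=t\},\qquad x(s):=E(s,\rho(s)).
\]
We use the following standard facts; see for instance \cite[Chapter 4]{SST}.
The function $\rho$ is positive and continuous.
For $t<\rho(s)$, the point $E(s,t)$ has $s$ as its only foot; hence a point with several feet is the cut point of each of them.
The map $E$ is a diffeomorphism from $\{0\leq t<\rho(s)\}$ onto a subset of $D$ of full measure.
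There the metric is $dt^2+J^2ds^2$, where $J>0$ and
\[
J_{tt}=-KJ\geq0,\qquad J(s,0)=1,\qquad J_t(s,0)=-k(s).
\]

We introduce the continuous functions
\begin{gather*}
\ell(s):=J(s,\rho(s)),\qquad w(s):=-J_t(s,\rho(s)),\\
e(s):=F_c(k(s))+\int_0^{\rho(s)}J(s,t)\,dt\geq0 .
\end{gather*}
The left-hand side of \eqref{eq:intrinsic} equals $\int_0^Le\,ds$.

\begin{definition}
A \emph{cap} is an interval $[a,b]$ with $0<b-a<L$ and $x(a)=x(b)$.
Its \emph{vertex} is $x(a)$ and its \emph{radius} is $\rho(a)=\rho(b)$.
The two normal segments from $a$ and $b$ to the vertex are its \emph{sides}.
Together with the boundary arc $[a,b]$ they enclose a Jordan domain $\Omega$.
If $2\alpha\in(0,2\pi)$ is the interior angle of $\Omega$ at the vertex, we call $\alpha$ the \emph{half-angle} of the cap.
\end{definition}

A shortest segment from $\partial D$ to a point $z$ not on the sides cannot meet the sides.
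Otherwise we could replace its initial part by a part of a side.
The resulting path would still be shortest, hence an unbroken normal geodesic issuing from $a$ or $b$, and so $z$ would lie on a side.
Consequently all feet of points of $\Omega$ lie in $(a,b)$, and, up to a null set, $\Omega$ is the union of the normal segments issuing from $(a,b)$.
The Gauss--Bonnet formula on $\Omega$ therefore gives
\begin{equation}\label{eq:GB}
2\alpha=\int_a^b\Big(k+\int_0^{\rho(s)}KJ\,dt\Big)ds=\int_a^bw\,ds .
\end{equation}

We first describe how a cap can be shrunk.

\begin{lemma}\label{lem:shrink}
Let $[a,b]$ be a cap with radius $\rho$ and half-angle $\alpha$, whose vertex has no foot in $(a,b)$.
Then there are caps $[a_j,b_j]\subset(a,b)$ with $a_j\to a$ and $b_j\to b$.
With $\delta_j:=(a_j-a)+(b-b_j)$, their radii and half-angles satisfy
\begin{align}
2(\alpha-\alpha_j)&=(a_j-a)w(a)+(b-b_j)w(b)+o(\delta_j),\label{eq:dalpha}\\
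2(\rho-\rho_j)&=\cot\alpha\,\big((a_j-a)\ell(a)+(b-b_j)\ell(b)\big)+o(\delta_j).\label{eq:drho}
\end{align}
\end{lemma}

\begin{proof}
For large $j$, the geodesic circle of radius $1/j$ about the vertex meets $\overline\Omega$ in an arc joining the two sides.
The feet of the points on this arc lie in $[a,b]$, and as $j\to\infty$ they accumulate only at $a$ and $b$.
The points with a foot near $a$ and those with a foot near $b$ form two nonempty closed sets covering the arc.
By connectedness, some point $x_j$ of the arc has a foot $a_j$ near $a$ and a foot $b_j$ near $b$.
Since $x_j$ is not the vertex, we have $a_j\neq a$ and $b_j\neq b$.
This gives the caps, and \eqref{eq:dalpha} follows from \eqref{eq:GB}.

Choose normal coordinates at the vertex in which $\Omega$ is locally the sector of half-angle $\alpha$ about the positive first axis, and the side of $a$ has direction $(\cos\alpha,\sin\alpha)$.
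Expanding $x_j=E(a_j,\rho_j)$ and $x_j=E(b_j,\rho_j)$ to first order, we get
\begin{align*}
x_j&=(\rho-\rho_j)(\cos\alpha,\sin\alpha)+(a_j-a)\ell(a)(\sin\alpha,-\cos\alpha)+o(\delta_j+|\rho-\rho_j|),\\
x_j&=(\rho-\rho_j)(\cos\alpha,-\sin\alpha)+(b-b_j)\ell(b)(\sin\alpha,\cos\alpha)+o(\delta_j+|\rho-\rho_j|).
\end{align*}
We compare the second components.
Since $\sin\alpha>0$, this gives first $\rho-\rho_j=O(\delta_j)$ and then \eqref{eq:drho}.
\end{proof}

The key estimate is the following.

\begin{proposition}\label{prop:cap}
Suppose that $\max_s\rho(s)\leq\sqrt{2c+1}$.
Then every cap $[a,b]$ with radius $\rho$ and half-angle $\alpha$ satisfies
\[
\int_a^be\,ds\geq2\Psi(\rho,\alpha).
\]
\end{proposition}

\begin{proof}
Fix $\eps>0$ and put $G[a,b]:=\int_a^b(e+\eps)\,ds-2\Psi(\rho,\alpha)$.
It suffices to show that $G>0$ for every cap.

\textbf{Step 1:}
We show that $G>0$ for all sufficiently short caps.
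By compactness, it is enough to consider a sequence of caps $[a_j,b_j]$ shrinking to a point $s$.
Then $E$ is not injective in any neighborhood of $(s,\rho(s))$, so $\ell(s)=0$.
By \eqref{eq:Psi}, \eqref{eq:GB} and Lemma~\ref{lem:calibration} with $\alpha=0$,
\[
\liminf_{j\to\infty}\frac{G[a_j,b_j]}{b_j-a_j}\geq e(s)+\eps-\Phi_\alpha(\rho(s),0)\,w(s)\geq\eps .
\]

\textbf{Step 2:}
Suppose that some cap has $G\leq0$.
Among the caps contained in it that have $G\leq0$, there is a shortest one, say $[a,b]$.
Here we use Step 1, the continuity of $x(s)$, and the continuity of $G$, which follows from \eqref{eq:GB}.
Let $\rho$ and $\alpha$ be its radius and half-angle.

If the vertex had a foot $s\in(a,b)$, then $[a,s]$ and $[s,b]$ would be caps of radius $\rho$ whose half-angles add up to $\alpha$.
Subadditivity of $\Psi$ would give $G[a,b]\geq G[a,s]+G[s,b]>0$.
Hence there is no such foot, and Lemma~\ref{lem:shrink} provides caps $[a_j,b_j]$, which satisfy $G[a_j,b_j]>0$ by minimality.

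If $\Psi(\rho_j,\alpha_j)=M$ for some $j$, then $G[a,b]\geq G[a_j,b_j]>0$, because $\Psi\leq M$ and $e\geq0$.
Thus $\alpha_j<\pi/2$ and $\Psi=\Phi<M$ at $(\rho_j,\alpha_j)$ for all $j$.
Since $\Phi$ is concave in $\alpha$ and equals $M$ at $\alpha=\pi/2$, we get $\Phi_\alpha(\rho_j,\alpha_j)>0$.
In the limit we find that $\alpha\leq\pi/2$, and that $\Psi=\Phi$ and $\Phi_\alpha\geq0$ at $(\rho,\alpha)$.
Now \eqref{eq:dalpha}, \eqref{eq:drho} and Lemma~\ref{lem:calibration} yield
\begin{align*}
2\Psi(\rho,\alpha)-2\Psi(\rho_j,\alpha_j)
&=(a_j-a)\big(\Phi_\alpha w(a)+Q\ell(a)\big)\\
&\qquad+(b-b_j)\big(\Phi_\alpha w(b)+Q\ell(b)\big)+o(\delta_j)\\
&\leq(a_j-a)e(a)+(b-b_j)e(b)+o(\delta_j).
\end{align*}
Therefore $G[a,b]\geq G[a_j,b_j]+\eps\delta_j+o(\delta_j)>0$ for large $j$, a contradiction.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:intrinsic}]
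Let $x_0\in D$ be a point at maximal distance $\rho_0$ from $\partial D$.
The Gauss--Bonnet formula excludes geodesic loops and bigons in $D$.
Hence the exponential map at $x_0$ is injective on the ball of radius $\rho_0$, and $K\leq0$ gives $|D|\geq\pi\rho_0^2$.
We may therefore assume that $\rho_0^2\leq2c+1$, so that Proposition~\ref{prop:cap} applies.

The directions of the shortest segments from $x_0$ to $\partial D$ are not contained in an open half-plane, since otherwise the distance would increase in the opposite direction.
By Carath\'eodory's theorem, two or three of them divide the tangent plane into sectors of angle at most $\pi$.
The corresponding feet divide $\partial D$ into caps with half-angles $\alpha_i\leq\pi/2$ and $\sum_i\alpha_i=\pi$.
By Proposition~\ref{prop:cap} and \eqref{eq:Psi},
\[
\int_0^Le\,ds\geq\sum_i2\Psi(\rho_0,\alpha_i)\geq(2c+1)\pi .
\]
This is \eqref{eq:intrinsic}.

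For smooth curves, \eqref{eq:log} follows from Proposition~\ref{prop:disc} by letting $\eps\to0$.
The general case follows by approximation in $W^{2,p}$, using \eqref{eq:continuity} and the bound $0\leq F_c(k)\leq C|k|^p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $c=\frac1{p-1}$.
From $k^{p-1}\geq1+(p-1)\log k$ we get
\begin{equation}\label{eq:power}
\frac{k^p}{p-1}\geq F_c(k)\quad\text{for }k\geq0,\quad\text{with equality only for }k\in\{0,1\}.
\end{equation}
Thus \eqref{eq:log} gives
\[
\frac{\B_p[\gamma]}{p-1}+\A[\gamma]\geq\frac{2\pi}{p-1}+\pi .
\]
Applying this to large dilations of $\gamma$ shows that $\A[\gamma]>0$.
After a dilation we may assume $\A[\gamma]=\pi$.
Then $\B_p[\gamma]\geq2\pi$, which is \eqref{eq:main}.

Circles clearly attain equality.
Conversely, suppose that $\A[\gamma]=\pi$ and $\B_p[\gamma]=2\pi$.
By \eqref{eq:power} we have $|\kappa|\in\{0,1\}$ almost everywhere, so the total curvature is $2\pi$.
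By the equality case of Fenchel's theorem, $\gamma$ bounds a planar convex body, whose area is $\pi$.
As $|\kappa|\leq1$, Blaschke's rolling theorem shows that this body contains a unit disc.
Hence it is a unit disc.
\end{proof}

\begin{remark}\label{rem:CH}
Let $\gamma$ be a smooth immersed closed curve in a complete simply connected manifold $X$ of nonpositive sectional curvature.
The Dirichlet problem for harmonic maps from $\bD$ to $X$ with smooth boundary values has an energy minimizing solution that is smooth up to the boundary \cite{Hamilton}.
Hence Step 1 in the proof of Proposition~\ref{prop:disc} can be carried out in $X\times\R^2$, where the Gauss equation only gains a nonpositive term.
Step 2 is intrinsic.
Thus \eqref{eq:log} holds in $X$, and so does \eqref{eq:main}, by rescaling the metric of $X$.
\end{remark}

\section{Pinned loops}\label{sec:loops}

For loops we use the distance from a boundary point in place of the distance from the whole boundary.

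\subsection{A polar identity}

Let $D$ be a nonpositively curved disc with $k>0$, and let $o\in\partial D$ be the point $s=0$.
By strict convexity and $K\leq0$, every other point of $D$ is joined to $o$ by a unique geodesic, which is free of conjugate points and meets $\partial D$ transversally.
Hence there are global polar coordinates about $o$, in which the metric is $dt^2+Y^2d\varphi^2$.
Here $Y(\cdot,\varphi)$ is convex, with $Y=0$ and $Y_t=1$ at $t=0$.

For a boundary point $s\neq0$, let $r(s)$ be its distance from $o$, and let $\vartheta(s)\in(0,\pi)$ be the angle between the radial direction and the tangent of $\partial D$.
Evaluating $Y$ at this point, we put
\[
\tilde r:=Y/Y_t\in(0,r],\qquad h:=\tilde r\sin\vartheta .
\]
Then $\vartheta(0+)=0$ and $Y\varphi'=\sin\vartheta$.
Together with Liouville's formula $k=\vartheta'+Y_t\varphi'$, we have
\begin{equation}\label{eq:polar}
r'=\cos\vartheta,\qquad k=\vartheta'+\frac{\sin^2\vartheta}{h}.
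\end{equation}
In particular,
\begin{equation}\label{eq:rr}
(rr')'=\cos^2\vartheta+\frac{r}{\tilde r}\sin^2\vartheta-kr\sin\vartheta\geq1-kr .
\end{equation}

On each ray, convexity gives $Y(t)\geq Y(r)\max\{1-(r-t)/\tilde r,0\}$.
The integral of the right-hand side with respect to $dt\,d\varphi$ is $\frac12\int h\,ds$.
Hence
\begin{equation}\label{eq:area}
|D|=\frac12\int_{\partial D}h\,ds+\mathcal X,
\end{equation}
where the \emph{excess} $\mathcal X$ is the integral of a nonnegative density on $D$, and this density equals the full area element on the region $\{t\leq r-\tilde r\}$.

For $\vartheta\in[0,\pi]$ we define
\[
k_*(\vartheta):=\big((q+1)\sin^2\vartheta\big)^{\frac1{p+1}},\qquad
H(\vartheta):=\frac{p}{p-1}\int_0^\vartheta k_*^{p-1}\,d\vartheta .
\]
Since $q+1=\frac{2p}{p-1}$, we have $2H'(\vartheta)\sin^2\vartheta=k_*^{2p}$.
With \eqref{eq:polar}, this gives the identity
\begin{equation}\label{eq:identity}
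\frac{k^p}{p-1}+\frac h2=\frac{d}{ds}H(\vartheta)+\mathcal D,
\end{equation}
where, writing $k_*=k_*(\vartheta)$,
\begin{equation}\label{eq:defect}
\mathcal D:=\frac{k^p-k_*^p-pk_*^{p-1}(k-k_*)}{p-1}+\frac{(h-k_*^p)^2}{2h}\geq0 .
\end{equation}

The same formulae hold, with $\tilde r=r$ and $\mathcal X=0$, for the planar region bounded by the petal $r=a(\sin q\varphi)^{1/q}$.
There $\vartheta=q\varphi$, and
\[
k=\frac{q+1}{a}(\sin\vartheta)^{\frac2{p+1}},\qquad h=a(\sin\vartheta)^{\frac{2p}{p+1}},\qquad\vartheta'=\frac{q}{q+1}k .
\]
With $I:=\frac1q\int_0^\pi(\sin\vartheta)^{2/q}d\vartheta$, its area is $a^2I/2$ and its energy is $(q+1)^pa^{1-p}I$.
This proves \eqref{eq:mu}.

Let $\gamma_*$ be the petal with $a=(q+1)^{p/(p+1)}$.
It satisfies $k=k_*$ and $h=k_*^p$, so that
\begin{equation}\label{eq:petal}
\frac{\B_p[\gamma_*]}{p-1}+\A[\gamma_*]=H(\pi).
\end{equation}
Its total curvature is $\pi+\pi/q$.
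Hence the angle between its unit tangents at the two endpoints is
\begin{equation}\label{eq:angle}
\pi-\frac\pi q=\frac{2\pi}{p+1}\in(0,\pi).
\end{equation}

We will need the following instance of Schur's comparison argument.

\begin{lemma}\label{lem:schur}
Let $\gamma$ be an arclength parameterized loop in $\R^n$ with the same length and the same function $|\kappa|$ as $\gamma_*$.
Then $\gamma$ is congruent to $\gamma_*$.
\end{lemma}

\begin{proof}
Parameterize over $[-l,l]$, and put $v:=\gamma'(0)$ and $\theta(s):=|\int_0^s|\kappa||$.
The function $\theta$ is even, and $\theta\leq\frac\pi2(1+\frac1q)<\pi$.
The spherical distance from $\gamma'(s)$ to $v$ is at most $\theta(s)$.
Since both $\gamma$ and $\gamma_*$ are loops,
\[
0=\int_{-l}^l\langle\gamma',v\rangle\,ds\geq\int_{-l}^l\cos\theta\,ds=0 .
\]
Thus the spherical distance equals $\theta(s)$ for all $s$.
Consequently $\gamma'=v\cos\theta+v_\pm\sin\theta$ for $\pm s\geq0$, with unit vectors $v_\pm\perp v$.
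Finally, $\int\gamma'\,ds=0$ forces $v_-=-v_+$.
\end{proof}

\subsection{Sharp inequality and rigidity}

\begin{proof}[Proof of Theorem~\ref{thm:loop}]
We show that every loop satisfies
\begin{equation}\label{eq:additive}
\frac{\B_p[\gamma]}{p-1}+\A[\gamma]\geq H(\pi),
\end{equation}
with equality only if $\gamma$ is congruent to $\gamma_*$.
As before, this implies $\A[\gamma]>0$.
The theorem then follows from \eqref{eq:petal} after a dilation that makes $\A[\gamma]=\A[\gamma_*]$.

\textbf{Step 1: The inequality.}
Let $\gamma:[0,L]\to\R^n$ be arclength parameterized.
We approximate $\gamma'$ in $W^{1,p}$ by smooth unit vector fields, integrate, and close the resulting curves smoothly by arcs of length $\delta_j\to0$.
This gives smooth arclength parameterized closed curves $\gamma_j$ of length $L+\delta_j$, with $\gamma_j\to\gamma$ in $W^{2,p}(0,L)$.
By \eqref{eq:continuity} we have $\A[\gamma_j]\to\A[\gamma]$.
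Let $D_j$ be the disc given by Proposition~\ref{prop:disc} for $\gamma_j$ and $\eps=1/j$, and mark the associated quantities with the index $j$.
Then $k_j\to|\kappa|$ in $L^p(0,L)$.

Put $\eta_j:=\sqrt{\delta_j}$ and $s_j:=L-\eta_j$.
We have $r_j(L)\leq\delta_j$, and $r_j\leq\eta_j+\delta_j$ on $[s_j,L]$.
Integrating \eqref{eq:rr} over this interval gives
\[
r_j(s_j)\cos\vartheta_j(s_j)\leq\delta_j-\eta_j+(\eta_j+\delta_j)\int_{s_j}^Lk_j\,ds=-\eta_j(1+o(1)).
\]
Since $r_j(s_j)\leq\eta_j(1+o(1))$, it follows that $\vartheta_j(s_j)\to\pi$.
We integrate \eqref{eq:identity} over $(0,s_j)$ and use \eqref{eq:area} to obtain
\begin{equation}\label{eq:remainders}
\frac{\B_p[\gamma]}{p-1}+\A[\gamma]\geq H(\pi)+\limsup_{j\to\infty}\left(\int_0^{s_j}\mathcal D_j\,ds+\frac12\int_{s_j}^{L+\delta_j}h_j\,ds+\mathcal X_j\right).
\end{equation}
This proves \eqref{eq:additive}.

\textbf{Step 2: The curvature in the equality case.}
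Suppose that equality holds in \eqref{eq:additive}.
Then the three nonnegative remainders in \eqref{eq:remainders} tend to zero.
The first term of \eqref{eq:defect} shows that $k_j-k_*(\vartheta_j)\to0$ in measure on $(0,L)$.
Hence the uniformly bounded functions $k_*(\vartheta_j)$ converge to $|\kappa|$ in measure.
Since $\int h_j\,ds$ is bounded, the second term of \eqref{eq:defect} and the Cauchy--Schwarz inequality then give
\begin{equation}\label{eq:h}
h_j\to|\kappa|^p\ \text{ in }L^1(0,L),\qquad\int_L^{L+\delta_j}h_j\,ds\to0 .
\end{equation}

By \eqref{eq:identity} and the strict monotonicity of $H$, the functions $\vartheta_j$ converge locally uniformly on $[0,L)$ to a continuous nondecreasing function $\vartheta$ on $[0,L]$, and
\[
H(\vartheta(s))=\frac q2\int_0^s|\kappa|^p\,ds,\qquad\vartheta(L)=\pi,\qquad|\kappa|=k_*(\vartheta)\ \text{ a.e.}
\]
Let $(a,b)$ be the interval on which $0<\vartheta<\pi$.
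There $\vartheta'=\frac{q}{q+1}k_*(\vartheta)$, which is the equation satisfied by the angle of $\gamma_*$.
Hence $\gamma|_{[a,b]}$ has the same length and curvature as $\gamma_*$, while $\gamma$ is straight on $[0,a]$ and on $[b,L]$.

Moreover, $r_j$ converges uniformly to $r(s):=\int_0^s\cos\vartheta\,ds$.
If $r_*$ denotes the distance from the corner along $\gamma_*$, then $r(s)=a+r_*(s-a)$ on $[a,b]$.
Since $r(L)=0$, we also get $L-b=a$.
By \eqref{eq:h}, the functions $\tilde r_j=h_j/\sin\vartheta_j$ converge to $r_*(\cdot-a)$ in measure on $(a,b)$.
Thus
\begin{equation}\label{eq:gap}
r_j-\tilde r_j\to a\quad\text{in measure on }(a,b).
\end{equation}

\textbf{Step 3: There are no straight parts.}
Suppose that $a>0$.
We first show that the area of the ball $V_j\subset D_j$ of radius $a/2$ about $o$ tends to zero.
Let $S_j$ be the set of boundary points at which $r_j-\tilde r_j<a/2$.
On the rays ending outside $S_j$, the ball $V_j$ lies in the region $\{t\leq r_j-\tilde r_j\}$.
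The description of the excess after \eqref{eq:area} therefore gives
\[
|V_j|\leq\mathcal X_j+\frac12\int_{S_j}h_j\,ds .
\]
The right-hand side tends to zero by \eqref{eq:h} and \eqref{eq:gap}, since $\kappa=0$ outside $(a,b)$.

Fix $t\in(0,a/2)$ and $\eta\in(0,a/2)$.
For large $j$ we have $r_j>t$ on $[t+\eta,L-t-\eta]$.
The rays ending in this interval therefore carry an arc of the geodesic circle of radius $t$ about $o$.
The endpoints of this arc lie within distance $\eta+o(1)$ of the boundary points $t+\eta$ and $L-t-\eta$.
By Proposition~\ref{prop:disc}(3), its length is at least
\[
|\gamma(t)-\gamma(L-t)|-4\eta-o(1).
\]
Since $\eta$ is arbitrary and $|V_j|\to0$, the coarea formula and Fatou's lemma show that $\gamma(t)=\gamma(L-t)$ for $t\in(0,a/2)$.

The two straight parts thus coincide, so $\gamma(a)=\gamma(b)$ and $\gamma'(a)=-\gamma'(b)$.
By Lemma~\ref{lem:schur}, the loop $\gamma|_{[a,b]}$ is congruent to $\gamma_*$, which contradicts \eqref{eq:angle}.
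Hence $a=0$ and $b=L$, and Lemma~\ref{lem:schur} shows that $\gamma$ is congruent to $\gamma_*$.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Li--Yau inequality}

The passage from one loop to $m$ loops, and the description of the extremal curves by spherical polygons, follow the scheme of \cite{Miura,MY,GM}.

\begin{proof}[Proof of Theorem~\ref{thm:LY}]
By Theorem~\ref{thm:loop} and Jensen's inequality,
\[
\B_p[\gamma]\geq\mu_p\sum_{i=1}^m(4\pi\A[\gamma_i])^{-\frac{p-1}{2}}
\geq\mu_p\,m\Big(\frac{4\pi}{m}\sum_{i=1}^m\A[\gamma_i]\Big)^{-\frac{p-1}{2}} .
\]
Equality holds if and only if all $\gamma_i$ are $p$-petals of the same area.

Let $\beta:=\frac{2\pi}{p+1}$.
By \eqref{eq:angle}, two unit vectors are the initial and terminal tangents of a $p$-petal of prescribed size if and only if they form the angle $\beta$.
Hence an extremal closed curve exists if and only if there are $v_0,v_1,\dots,v_m=v_0$ in $\bS^{n-1}$ with consecutive spherical distances equal to $\beta$.
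For even $m$ we can alternate between two vectors, so let $m$ be odd.

\textbf{Case $n\geq3$:}
The points $(-1)^iv_i$ join $v_0$ to $-v_0$ in $m$ steps of length $\pi-\beta$.
Hence it is necessary that $m(\pi-\beta)\geq\pi$, that is, $p\geq\frac{m+1}{m-1}$.
Conversely, place the $v_i$ on a circle of latitude in $\bS^2$, with consecutive longitudes differing by $\frac{m-1}{m}\pi$.
This polygon closes because $m$ is odd.
As the circle moves from the equator to the pole, the side length takes every value in $(0,\frac{m-1}{m}\pi]$.

\textbf{Case $n=2$:}
Each step is a rotation by $\pm\beta$.
The polygon can be closed if and only if $m'\beta\in2\pi\Z$ for some odd $m'$ with $1\leq m'\leq m$.
\end{proof}

\begin{remark}
For large $m$, the sum in \eqref{eq:LY} cannot be replaced by $\A[\gamma]$.
Take two fixed loops, each with opposite tangents at its endpoints, and join them by an arc that is traversed back and forth.
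The arc adds no spanning area.
If it is large enough, it can pass through one point any number of times with arbitrarily small energy.
\end{remark}

\subsection{The Euler--Plateau problem}

For an immersed closed $W^{2,p}$-curve, put $r_\gamma:=\sqrt{\A[\gamma]/\pi}$.
Theorem~\ref{thm:main} and the isoperimetric inequality say that
\begin{equation}\label{eq:two}
\B_p[\gamma]\geq2\pi r_\gamma^{1-p},\qquad\Ll[\gamma]\geq2\pi r_\gamma .
\end{equation}
The first inequality is strict unless $\gamma$ is a once covered circle.

\begin{proof}[Proof of Corollary~\ref{cor:EP}]
By \eqref{eq:two},
\[
(\B_p+\lambda\Ll+\sigma\A)[\gamma]\geq2\pi r_\gamma^{1-p}+2\pi\lambda r_\gamma+\pi\sigma r_\gamma^2,
\]
with equality exactly for once covered circles.
The right-hand side is strictly convex in $r_\gamma$ and attains its minimum at the radius stated in (1).

For (2) we take $\lambda=0$.
The length constraint gives $r_\gamma\leq r$, and the right-hand side is strictly decreasing on $(0,r]$ when $\sigma r^{p+1}\leq p-1$.
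\end{proof}

\subsection{Non-collapsing of $p$-elastic flows}

The $p$-elastic flows considered in \cite{GM} decrease either $\B_p$ at fixed length or $\B_p+\lambda\Ll$.
Below a Li--Yau type energy threshold they remain embedded.
At every energy level, \eqref{eq:two} gives the following explicit control of the spanning area.

\begin{corollary}
Let $\lambda\geq0$, and let $(\gamma_t)_{t\geq0}$ be a family of immersed closed $W^{2,p}$-curves in $\R^n$ along which $\B_p+\lambda\Ll$ does not increase.
Then
\[
2\pi\big(r_{\gamma_t}^{1-p}+\lambda r_{\gamma_t}\big)\leq\B_p[\gamma_0]+\lambda\Ll[\gamma_0]\qquad\text{for all }t\geq0 .
\]
In particular, $\A[\gamma_t]$ is bounded below by a positive constant that depends only on $p$ and the initial energy.
\end{corollary}

\begin{thebibliography}{99}

\bibitem{AB} S.~B. Alexander and R.~L. Bishop, \emph{Thin Riemannian manifolds with boundary}, Math. Ann. \textbf{311} (1998), 55--70.

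\bibitem{BY} F.~Bernatzki and R.~Ye, \emph{Minimal surfaces with an elastic boundary}, Ann. Global Anal. Geom. \textbf{19} (2001), 1--9.

\bibitem{BH} D.~Bucur and A.~Henrot, \emph{A new isoperimetric inequality for elasticae}, J. Eur. Math. Soc. \textbf{19} (2017), 3355--3376.

\bibitem{CF} Y.-C. Chen and E.~Fried, \emph{Stability and bifurcation of a soap film spanning a flexible loop}, J. Elasticity \textbf{116} (2014), 75--100.

\bibitem{DHS} U.~Dierkes, S.~Hildebrandt, and F.~Sauvigny, \emph{Minimal surfaces}, 2nd ed., Grundlehren Math. Wiss., vol. 339, Springer, 2010.

\bibitem{FKN1} V.~Ferone, B.~Kawohl, and C.~Nitsch, \emph{The elastica problem under area constraint}, Math. Ann. \textbf{365} (2016), 987--1015.

\bibitem{FKN2} V.~Ferone, B.~Kawohl, and C.~Nitsch, \emph{Generalized elastica problems under area constraint}, Math. Res. Lett. \textbf{25} (2018), 521--533.

\bibitem{Gage} M.~E. Gage, \emph{An isoperimetric inequality with applications to curve shortening}, Duke Math. J. \textbf{50} (1983), 1225--1229.

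\bibitem{GiMa} L.~Giomi and L.~Mahadevan, \emph{Minimal surfaces bounded by elastic lines}, Proc. R. Soc. A \textbf{468} (2012), 1851--1864.

\bibitem{GO} M.~Green and S.~Osher, \emph{Steiner polynomials, Wulff flows, and some new isoperimetric inequalities for convex plane curves}, Asian J. Math. \textbf{3} (1999), 659--676.

\bibitem{Gruen} F.~Gruen, \emph{Existence of closed non-planar $p$-elasticae}, arXiv:2609.02073.

\bibitem{GM} F.~Gruen and T.~Miura, \emph{Regularity and structure of non-planar $p$-elasticae}, arXiv:2501.07987.

\bibitem{Hamilton} R.~S. Hamilton, \emph{Harmonic maps of manifolds with boundary}, Lecture Notes in Math., vol. 471, Springer, 1975.

\bibitem{LS} J.~Langer and D.~A. Singer, \emph{Curve straightening and a minimax argument for closed elastic curves}, Topology \textbf{24} (1985), 75--88.

\bibitem{Miura} T.~Miura, \emph{Li--Yau type inequality for curves in any codimension}, Calc. Var. Partial Differential Equations \textbf{62} (2023), Paper No. 216.

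\bibitem{MY} T.~Miura and K.~Yoshizawa, \emph{Pinned planar $p$-elasticae}, arXiv:2209.05721.

\bibitem{MR} M.~M\"uller and F.~Rupp, \emph{A Li--Yau inequality for the 1-dimensional Willmore energy}, Adv. Calc. Var. \textbf{16} (2023), 337--362.

\bibitem{PI} G.~Pestov and V.~Ionin, \emph{On the largest possible circle imbedded in a given closed curve}, Dokl. Akad. Nauk SSSR \textbf{127} (1959), 1170--1172.

\bibitem{SST} K.~Shiohama, T.~Shioya, and M.~Tanaka, \emph{The geometry of total curvature on complete open surfaces}, Cambridge Tracts in Math., vol. 159, Cambridge University Press, 2003.

\end{thebibliography}

\end{document}
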